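\documentclass{article}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Lens}{Lens}

\begin{document}

\title{Convergence of Lagrangians of Bounded Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We say that a Lagrangian submanifold has curvature at most $\Lambda$ if its second fundamental form is bounded by $\Lambda$.
We prove, in every dimension, Cornea's conjecture that for such Lagrangians, convergence in the Hofer, spectral, or shadow metrics implies Hausdorff convergence.
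For the first two metrics we find the optimal rate.
The proof locates a large intrinsic disk in a pseudoholomorphic polygon.
\end{abstract}

\section{Introduction}

Let $(M,\omega)$ be a connected symplectic manifold which is closed or convex at infinity, and let $J$ be a compatible almost complex structure, convex at infinity in the second case.
We assume that the metric $g=\omega(\cdot,J\cdot)$ is complete and has sectional curvature at most $k^2$, where $k\geq0$.
All our Lagrangians are closed, connected, and embedded.
For $\Lambda>0$, a Lagrangian has \emph{curvature at most $\Lambda$} if its second fundamental form satisfies $|\mathrm{II}(v,v)|\leq\Lambda|v|^2$ for all tangent vectors $v$.
We write $\delta_H$ for the Hausdorff distance.

Fix a class $\LL$ of Lagrangians that are either all weakly exact, or all monotone with the same monotonicity constant and with minimal Maslov number at least $2$.
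There are several symplectic ways to measure distance in $\LL$, the value $\infty$ being allowed.
The \emph{Hofer distance} from $L$ to $L'$ is the infimum of $\int_0^1(\max H_t-\min H_t)\,dt$ over compactly supported Hamiltonians whose time-one map takes $L$ to $L'$.
The \emph{spectral distance}, where it is defined, is a lower bound for the Hofer distance coming from Floer theory~\cite{KS}.
For a family $\FF\subset\LL$, the \emph{shadow pseudometric} $d^\FF(L,L')$ measures the planar area needed by a Lagrangian cobordism with ends $L$, $L'$, and any number of members of $\FF$~\cite{BCS}.

We need just one property of these distances.
A \emph{polygon based on $L$} is a continuous map
$$u:\{z\in\CC:|z|\leq1,\ \operatorname{Im}z\geq0\}\longrightarrow M$$
which is smooth and $J$-holomorphic where $|z|<1$ and maps $[-1,1]$ to $L$.
Its \emph{roof} is the image of the semicircle, and its \emph{area} is $\int u^*\omega$.
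A pseudometric $d$ on $\LL$ is \emph{polygonal modulo} a closed set $F\subset M$ if there is $a_0>0$ such that:
\begin{itemize}
\item[(P)] Whenever $d(L,L')<a<a_0$ and $\eta>0$, each point of $L\setminus(L'\cup F)$ lies on a polygon based on $L$, of area at most $a$, whose roof is within distance $\eta$ of $L'\cup F$.
\end{itemize}
A \emph{polygonal metric} is one of the form $\max(d_1,d_2)$, where $d_i$ is polygonal modulo $F_i$ and $F_1\cap F_2$ is totally disconnected or empty.
The Hofer metric, the spectral metric, and the shadow fragmentation metrics $\max(d^\FF,d^{\FF'})$ of~\cite{BCS} are polygonal, by known results that we state as Theorem~\ref{thm:known} below.

None of these metrics controls $\delta_H$ in general, since it costs almost nothing to pull a long, thin finger out of a Lagrangian.
Cornea conjectured in 2018 that a bound on the curvature restores the control; see~\cite{Chasse}.
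Chass\'e~\cite{Chasse} proved this when $\dim M=2$, and in higher dimensions under an additional hypothesis.
We show that no additional hypothesis is needed.

\begin{theorem}\label{thm:main}
Let $d$ be a polygonal metric on $\LL$, and let $L_1,L_2,\ldots\in\LL$ have curvature at most $\Lambda$.
If $d(L_j,L)\to0$ for some $L\in\LL$, then $\delta_H(L_j,L)\to0$.
\end{theorem}

\begin{theorem}\label{thm:rate}
Let $d$ be the Hofer distance or the spectral distance.
For all $\Lambda,\eta>0$ there is $a_1>0$ such that any $L,L'\in\LL$ of curvature at most $\Lambda$ with $d(L,L')<a_1$ satisfy
$$\delta_H(L,L')^3\leq\Big(\frac9{16}+\eta\Big)\,\Lambda\,d(L,L')^2.$$
In every dimension, the resulting H\"older exponent $2/3$ and the constant $9/16$ are best possible.
\end{theorem}

Theorem~\ref{thm:main} comes from the following estimate, which holds for all Lagrangians, whether or not they belong to $\LL$.

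\begin{theorem}\label{thm:area}
Let $L$ have curvature at most $\Lambda$, and put $A_0=\pi/(\Lambda^2+k^2)$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:poly} A polygon based on $L$ of area $a<A_0$ stays within distance $\sqrt{\pi a}$ of its roof.
\item\label{it:disk} A nonconstant $J$-holomorphic disk with boundary on $L$ has area at least $A_0$.
\end{enumerate}
\end{theorem}

Part~\ref{it:poly} would be false for polygons with two separate sides on $L$.
Indeed, if $L\subset\CC$ is shaped like a dumbbell, its handle contains long rectangles of arbitrarily small area.
A polygon with a single side on $L$ can also run along the handle, but it then has to fill one of the two ends.
We show that the same thing happens in every dimension.

Section~\ref{sec:app} uses part~\ref{it:disk} to give a sharp bound on displacement energy.
Before that, we describe what was known and what we borrow.

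\subsection{Related work}

A Lagrangian $L$ is \emph{$\ee$-tame} if $\dist_M(x,y)\geq\ee\min\{1,\dist_L(x,y)\}$ for all $x,y\in L$.
This keeps different sheets of $L$ apart, and it does not follow from a curvature bound, as the dumbbell shows.
Chass\'e's additional hypothesis in~\cite{Chasse} is that all the $L_j$ are $\ee$-tame for one $\ee>0$.
Under bounds on both curvature and tameness, Chass\'e and Leclercq~\cite{CL} proved an inequality $\delta_H\leq C\sqrt d$.
Both papers use the monotonicity lemma~\cite{Sikorav}, which finds area close to a given point of a holomorphic curve.
Without tameness there may be almost no area close to that point.
As far as we know, the conjecture has remained open for $\dim M\geq4$, and the exponent $2/3$ is new even for tame Lagrangians.

Our method comes from plane geometry.
Pestov and Ionin~\cite{PI} showed that a smooth Jordan curve of curvature at most $1$ surrounds a unit disk.
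Aamand, Abrahamsen, and Thorup~\cite{AAT} showed that it suffices to bound the curvature from the convex side, with no smoothness at all.
Their proof is a descent: an inscribed disk touching the curve twice cuts off a pocket, a maximal disk grown from the wall of the pocket cuts off a smaller one, and so on.
The descent never leaves the first pocket, so it needs no information about the rest of the curve.
We run it inside a holomorphic polygon, where nothing is known about the roof.
In~\cite{AAT} the descent is stopped by counting area.
We can make our boundary smooth, and therefore stop it by halving arcs, as in~\cite{PI} and in Ahn et al.~\cite{ACMV}.

Chass\'e's argument for $\dim M=2$ also rests on inscribed disks, which there lie in $M$ itself.
Alexander and Bishop~\cite{AB} studied Riemannian manifolds of small inradius through their cut loci.
Bounds on the Gauss curvature and the boundary curvature of holomorphic curves were used by Groman and Solomon~\cite{GS}, and the device of passing to the graph of a holomorphic map is Gromov's~\cite{Gromov}.

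Finally, we state the existence results on which Theorems~\ref{thm:main} and~\ref{thm:rate} draw.
A \emph{strip between $L$ and $L'$} is a $J$-holomorphic map $u$ from $S=\RR\times[0,1]\subset\CC$ to $M$ which sends the two boundary lines to $L$ and $L'$, respectively, and which at each end converges uniformly to a point, with $|du|\to0$.

\begin{theorem}[\cite{BC,Charette,KS,BCS}]\label{thm:known}
There is $a_0>0$, depending only on $\LL$, for which the following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{it:strips} Let $d$ be the Hofer or the spectral distance. If $L,L'\in\LL$ are transverse and $d(L,L')<a<a_0$, then each point of $L\setminus L'$ lies on a strip between $L$ and $L'$ of area at most $a$.
\item\label{it:shadows} The shadow pseudometric $d^\FF$ satisfies \textup{(P)}, with $F$ the closure of the union of the members of $\FF$.
\end{enumerate}
\end{theorem}

For the Hofer distance, \ref{it:strips} is due to Barraud and Cornea~\cite{BC} and, in the monotone case, to Charette~\cite{Charette}.
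For the spectral distance it is due to Kislev and Shelukhin~\cite{KS}.
Part~\ref{it:shadows} is what Biran, Cornea, and Shelukhin~\cite{BCS} establish in proving that the shadow of a cobordism bounds the relative Gromov width of an end.
These results are collected in~\cite{Chasse}.
We stress that the polygons of~\cite{BCS} have one side on $L$, and their remaining sides on small perturbations of the other ends of the cobordism.
We take $a_0$ below the least positive area of a disk class, so that disks and spheres do not occur as alternatives.
A strip can be reparametrized as a polygon, so by perturbing $L'$ we see from~\ref{it:strips} that the Hofer and spectral distances are polygonal modulo $\emptyset$.

\section{Application to Displacement Energy}\label{sec:app}

The \emph{displacement energy} $e(L)$ is the infimum of $\int_0^1(\max H_t-\min H_t)\,dt$ over compactly supported Hamiltonians whose time-one map moves $L$ off itself.
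For a Jordan curve in $\CC$ it equals the enclosed area, so by the Pestov--Ionin theorem, a curve of curvature at most $1$ has displacement energy at least $\pi$.
In this form, the theorem holds in all dimensions with the same constant.

\begin{corollary}
Every Lagrangian $L\subset\CC^n$ of curvature at most $1$ has $e(L)\geq\pi$.
Equality holds for the product of $n$ unit circles.
\end{corollary}

\begin{proof}
Chekanov~\cite{Chekanov} proved that $e(L)$ is at least the infimum of the areas of nonconstant holomorphic disks with boundary on $L$.
This infimum is at least $\pi$ by Theorem~\ref{thm:area}\ref{it:disk} with $k=0$.
The product of unit circles has $|\mathrm{II}(v,v)|^2=\sum v_i^4\leq|v|^4$, and it can be displaced by displacing one factor.
\end{proof}

In particular, no Hamiltonian isotopy takes such a Lagrangian into the cylinder $\{|z_1|<1\}$, since compact subsets of that cylinder have displacement energy less than $\pi$.

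\section{Proving Theorems~\ref{thm:main} and~\ref{thm:area}}

The plan is to give the domain of a polygon a Riemannian metric whose Gauss curvature is bounded from above, and in which the side on $L$ has bounded convex curvature.
If the area is small, all inscribed disks are small.
The descent shows that no inscribed disk can then touch that side twice.
A maximal disk touching it must therefore also touch the roof, and so the roof is nearby.

Let $\sn t=\sin(kt)/k$, or $\sn t=t$ if $k=0$, and let $\ct=\sn'/\sn$.
Define $r_0$ as the least positive number with $\ct r_0=\Lambda$.
Then $kr_0<\pi/2$, the function $\sn$ is increasing on $[0,r_0]$, and
\begin{align}\label{eq:sn}
\pi\sn^2r_0=A_0\qquad\text{and}\qquad 2t\leq\pi\sn t\quad\text{for }0\leq t\leq r_0.
\end{align}

By a \emph{surface} we mean a set $\Sigma\subset\CC$, either a closed Jordan domain with smooth boundary or the strip $S$, with a smooth complete Riemannian metric of Gauss curvature $K\leq k^2$.
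The geodesic curvature $k_g$ of $\partial\Sigma$ is signed so that it is positive for a Euclidean disk.
The \emph{height} of a point is $f(p)=\dist(p,\partial\Sigma)$, and the \emph{inradius} is $R=\sup f$.
A \emph{spoke} of $p$ is a shortest path from $\partial\Sigma$ to $p$, and its starting point is its \emph{foot}.
The feet of the spokes of $p$ are thus the points where the largest disk centered at $p$ touches the boundary.
Two distinct boundary points are \emph{twins} if they are feet of spokes of the same point.

Let $t\mapsto\Psi(z,t)$ be the unit speed geodesic leaving $z\in\partial\Sigma$ along the inward normal.
Every spoke is an initial part of such a geodesic.
The map $\Psi$ pulls the metric back to $dt^2+G^2d\sigma^2$, where $\sigma$ is arclength on $\partial\Sigma$ and
$$G_{tt}=-KG,\qquad G(z,0)=1,\qquad G_t(z,0)=-k_g(z).$$
The next lemma lists standard facts, which we prove in Appendix~\ref{sec:appendix}.

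\begin{lemma}\label{lem:spokes}
In a surface $\Sigma$ the following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{it:cross} If two spokes with different feet meet at a point, then both end at that point.
\item\label{it:focal} Suppose that $k_g(z)\leq\Lambda$ and that $z$ is the foot of a spoke of length $t<r_0$. Then $G(z,t)>0$ and $-G_t(z,t)/G(z,t)\leq\ct(r_0-t)$. In particular, $\Psi$ is a local diffeomorphism at $(z,t)$.
\item\label{it:twin} If $k_g(z)\leq\Lambda$ and $R<r_0$, then the endpoint of the longest spoke with foot $z$ has another spoke, with a different foot.
\end{enumerate}
\end{lemma}

We can now carry out the descent.

\begin{lemma}\label{lem:descent}
Let $\Sigma$ be a surface with $R<r_0$, and let $I\subset\partial\Sigma$ be a connected set on which $k_g\leq\Lambda$.
Then $I$ contains no pair of twins.
Moreover, $I\neq\partial\Sigma$, and every point of $\Sigma$ is within distance $2R$ of $\partial\Sigma\setminus I$.
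\end{lemma}

\begin{proof}
Suppose that $x,y\in I$ are twins, with spokes ending at $p$, and let $[x,y]$ be an arc of $I$ joining them.
By Lemma~\ref{lem:spokes}\ref{it:cross}, this arc and the two spokes form a Jordan curve.
Let $A\subset\Sigma$ be the open region that it bounds.
A path in $\Sigma$ from $A$ to $\partial\Sigma\setminus[x,y]$ has to meet one of the two spokes.

Let $z$ be the midpoint of $[x,y]$, and let $q$ be the endpoint of the longest spoke with foot $z$.
We show that $z$ has a twin in $[x,y]$.
If $q=p$, then $x$ is one.
If $q\neq p$, then by Lemma~\ref{lem:spokes}\ref{it:cross} the spoke from $z$ avoids the two spokes of $p$, so $q\in A$.
By Lemma~\ref{lem:spokes}\ref{it:twin}, the point $q$ has a spoke with a foot $z'\neq z$.
If $z'$ were outside $[x,y]$, this spoke would meet one of the two spokes of $p$, which is impossible as $q\neq p$.
Hence $z'\in[x,y]$.

We have found twins bounding a subarc of $[x,y]$ of at most half its length.
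Repeating the step, we obtain twins $x_j\neq y_j$ converging to one point $z_*\in[x,y]$, and numbers $t_j\leq R$ with $\Psi(x_j,t_j)=\Psi(y_j,t_j)$.
Along a subsequence, $t_j\to t_*\leq R<r_0$, and the spokes converge to a spoke with foot $z_*$.
Then $\Psi$ is not injective in any neighborhood of $(z_*,t_*)$, contrary to Lemma~\ref{lem:spokes}\ref{it:focal}.
So $I$ contains no twins.

Now take any $p\in\Sigma$ and a spoke of $p$, with foot $z$.
If $z\notin I$, then $p$ is within distance $R$ of $\partial\Sigma\setminus I$.
If $z\in I$, extend the spoke as far as it remains a spoke, and return to the boundary along the second spoke given by Lemma~\ref{lem:spokes}\ref{it:twin}.
This is a path of length at most $2R$ from $p$ to a twin of $z$, and that twin is not in $I$.
\end{proof}

The next lemma turns a bound on the area into a bound on the inradius.

\begin{lemma}\label{lem:ball}
Let $Q$ be a closed Jordan domain in a surface, and suppose that some $p\in Q$ has distance at least $r$ from $\partial Q$, where $0<r\leq r_0$.
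Then $\area Q\geq\pi\sn^2r$.
\end{lemma}

\begin{proof}
The map $\exp_p$ sends the open ball of radius $r$ into $Q$.
Since $K\leq k^2$, it is a local diffeomorphism there, and its area element in polar coordinates is at least $\sn t\,dt\,d\theta$.
If it is injective, then
$$\area Q\geq2\pi\int_0^r\sn t\,dt\geq2\pi\int_0^r\sn t\,\sn' t\,dt=\pi\sn^2r.$$
Otherwise, a nearest cut point of $p$ is at distance less than $r$ and is not conjugate to $p$.
By Klingenberg's lemma~\cite[Chapter~13]{doCarmo}, two minimizing geodesics from $p$ meet there at angle $\pi$.
They form a simple geodesic loop whose only possible corner is $p$.
By the Gauss--Bonnet formula, the disk in $Q$ bounded by this loop has total curvature at least $\pi$.
Hence $k>0$ and $\area Q\geq\pi/k^2\geq\pi\sn^2r$.
\end{proof}

The metric induced by a holomorphic map degenerates at critical points, which may lie on the boundary.
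We avoid this by passing to a graph.

\begin{lemma}\label{lem:graph}
Let $\Sigma\subset\CC$ be a closed domain with smooth boundary, let $u:\Sigma\to M$ be smooth and $J$-holomorphic, and let $h$ be holomorphic near $\Sigma$ with $h'\neq0$.
Then the metric
$$g_h=u^*g+|h'|^2|dz|^2$$
has $K\leq k^2$, and $u$ is $1$-Lipschitz with respect to it.
Suppose that $u$ maps a positively oriented boundary arc $z(s)$ to a Lagrangian $L$ of curvature at most $\Lambda$, and put $v=\frac d{ds}u(z(s))$ and $w=\frac d{ds}h(z(s))$.
Then on this arc,
\begin{align}\label{eq:kg}
k_g\leq\frac{\Lambda|v|^3+\operatorname{Im}(\overline w\,\dot w)}{(|v|^2+|w|^2)^{3/2}}.
\end{align}
In particular, $k_g\leq\Lambda$ if the arc is straight and $h(z)=\ee z$.
\end{lemma}

\begin{proof}
The metric $g_h$ is induced by the pseudoholomorphic immersion $(u,h)$ into $M\times\CC$.
This immersion is calibrated by the product symplectic form, so it is minimal.
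By the Gauss equation, $K$ is at most the sectional curvature of $M\times\CC$ on the tangent plane, and hence at most $k^2$.
The Lipschitz property holds because $g_h\geq u^*g$.

The boundary curve has velocity $(v,w)$, and $(Jv,iw)$ is an inward normal of the same length.
Therefore
$$k_g=\frac{g(\nabla_sv,Jv)+\operatorname{Im}(\overline w\,\dot w)}{(|v|^2+|w|^2)^{3/2}}.$$
As $L$ is Lagrangian, $Jv$ is orthogonal to $L$.
Thus $g(\nabla_sv,Jv)=g(\mathrm{II}(v,v),Jv)\leq\Lambda|v|^3$.
\end{proof}

Note that the image of the boundary may bend arbitrarily much within $L$.
That bending does not contribute to $k_g$, and this is where we use that $L$ is Lagrangian.

\begin{proof}[Proof of Theorem~\ref{thm:area}]
\ref{it:poly}
Let $p$ be a point of the half-disk with $|p|<1$, and let $0<\eta<A_0-a$.
By uniform continuity of $u$, the half-disk contains a smoothly bounded closed Jordan domain $\Sigma\ni p$, disjoint from the semicircle, whose boundary consists of a real interval $I$ and an arc that $u$ maps to within distance $\eta$ of the roof.
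Give $\Sigma$ the metric $g_h$ with $h(z)=\ee z$, where $\ee$ is so small that $\area\Sigma\leq a+\eta$.
By Lemma~\ref{lem:graph}, $\Sigma$ is a surface with $k_g\leq\Lambda$ on $I$.

Since $a+\eta<\pi\sn^2r_0$, Lemma~\ref{lem:ball} gives $R<r_0$ and $\pi\sn^2R\leq a+\eta$.
By~\eqref{eq:sn}, we have $2R\leq\sqrt{\pi(a+\eta)}$.
Lemma~\ref{lem:descent} now shows that $u(p)$ is within distance $\sqrt{\pi(a+\eta)}+\eta$ of the roof, and we let $\eta\to0$.

\ref{it:disk}
Let $u$ be defined on the closed unit disk $\Sigma$.
If $du$ vanished on all of $\partial\Sigma$, we could extend $u$ by a constant to a $J$-holomorphic map on $\CC$, and $u$ would be constant by unique continuation.
After a rotation, we may thus assume that $du\neq0$ on a closed boundary arc $E$ with $1$ in its interior.

Take $h(z)=\ee(c-z)^{-2}$ with $c>1$.
For $z=e^{is}$ we have
$$\operatorname{Im}(\overline w\,\dot w)=|w|^2\operatorname{Re}\Big(1+\frac{zh''}{h'}\Big)=|w|^2\operatorname{Re}\Big(1+\frac{3z}{c-z}\Big).$$
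As $c\to1$, the last real part tends to $-1/2$ uniformly on $\partial\Sigma\setminus E$.
Fix $c$ so that it is negative there.
Then~\eqref{eq:kg} gives $k_g\leq\Lambda$ outside $E$.
On $E$ it gives $k_g\leq\Lambda+O(\ee^2)$, because $|v|$ is bounded away from zero.
(We have no lower bound on $k_g$ that is uniform in $\ee$, and we need none.)

Let $\Lambda'>\Lambda$, and let $r_0'$ be the corresponding radius.
For small $\ee$ we have $k_g\leq\Lambda'$ on all of $\partial\Sigma$, so Lemma~\ref{lem:descent} forces $R\geq r_0'$.
By Lemma~\ref{lem:ball}, $\area\Sigma\geq\pi/(\Lambda'^2+k^2)$.
Let $\ee\to0$ and then $\Lambda'\to\Lambda$.
\end{proof}

It remains to remove the exceptional sets $F_1$ and $F_2$.
As in~\cite{Chasse}, this is done using connectedness.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Increase $\Lambda$ so that $L$, too, has curvature at most $\Lambda$.
Put $\eta_j=\sqrt{\pi d(L_j,L)}$ and $Z=F_1\cap F_2$.
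For large $j$ and for $i=1,2$, property~(P) and Theorem~\ref{thm:area}\ref{it:poly} give
\begin{align}
\dist(x,L_j\cup F_i)&\leq\eta_j\quad\text{for all }x\in L,\label{eq:one}\\
\dist(x,L\cup F_i)&\leq\eta_j\quad\text{for all }x\in L_j.\label{eq:two}
\end{align}

A point $x\in L\setminus Z$ has positive distance from $F_1$ or from $F_2$, so $\dist(x,L_j)\to0$ by~\eqref{eq:one}.
Such points are dense in $L$, as $Z$ is totally disconnected.
The functions $\dist(\cdot,L_j)$ are $1$-Lipschitz and $L$ is compact, so they tend to $0$ uniformly on $L$.

Suppose that for some $\delta>0$, infinitely many $L_j$ have a point at distance at least $\delta$ from $L$.
For large $j$ they also have points at distance less than $\delta/2$ from $L$.
Being connected, each of them contains an arc in the compact set $\{\delta/2\leq\dist(\cdot,L)\leq\delta\}$ that joins the levels $\delta/2$ and $\delta$.
A subsequence of these arcs has a Hausdorff limit $C$, which is connected, has more than one point, and is disjoint from $L$.
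By~\eqref{eq:two} we have $C\subset Z$, a contradiction.
\end{proof}

\section{Proving Theorem~\ref{thm:rate}}

When both sides of a strip have bounded convex curvature, the strip cannot become narrow immediately after its widest point.
We show that it has at least the area of a lens with the same inradius.
For $0\leq t<r\leq r_0$, define $b_r(t)\in(0,\pi/2]$ by
$$\cos b_r(t)=\frac{\sn(r_0-r)}{\sn(r_0-t)},$$
and for $0\leq\tau<r$ put
$$\Lens_\tau(r)=4\int_\tau^r\sn(t-\tau)\,\big(b_r(t)+\cot b_r(t)\big)\,dt.$$
To explain the name, $\Lens_0(r)$ is the area of an intersection, with inradius $r$, of two disks of radius $r_0$ in constant curvature $k^2$.
We will only use the formula.

\begin{lemma}\label{lem:lens}
Let the strip $S$ be a surface with $k_g\leq\Lambda$ on both boundary lines.
Suppose that $0<\tau<R<r_0$ and that $\{f\geq\tau\}$ is compact.
Then $\area\{f>\tau\}\geq\Lens_\tau(R)$.
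\end{lemma}

\begin{proof}
Let $\Gamma$ be the closed set of points equidistant from the two boundary lines.
By Lemma~\ref{lem:descent}, a point $q\in\Gamma$ has exactly two spokes, one from each line.
Inverting $\Psi$ near these two spokes, which is possible by Lemma~\ref{lem:spokes}\ref{it:focal}, we obtain the $t$-coordinates as smooth functions $f_0,f_1$ near $q$, with distinct unit gradients.
Every spoke of a point near $q$ is close to one of the spokes of $q$.
Hence $f=\min(f_0,f_1)$ and $\Gamma=\{f_0=f_1\}$ near $q$, so $\Gamma$ is a smooth, properly embedded $1$-manifold.
The map sending a point of $\Gamma$ to its foot on a given line is continuous, and it is injective by Lemma~\ref{lem:spokes}\ref{it:cross}.
Thus no component of $\Gamma$ is a closed curve.

A point of height $R$ lies on $\Gamma$, by Lemmas~\ref{lem:spokes}\ref{it:twin} and~\ref{lem:descent}.
Follow $\Gamma$ from such a point in both directions until the height first equals $\tau$, which happens because $\{f\geq\tau\}$ is compact.
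Parametrize the resulting arc $\gamma$ by arclength $\ell$, and put $\rho(\ell)=f(\gamma(\ell))$.
The two gradients have the same component along $\gamma$.
So for a suitable unit normal $N$ and an angle $\beta(\ell)\in(-\pi/2,\pi/2)$,
$$\nabla f_0=\sin\beta\,\gamma'+\cos\beta\,N,\qquad\nabla f_1=\sin\beta\,\gamma'-\cos\beta\,N,\qquad\rho'=\sin\beta.$$
Let $\kappa_i$ be the value of $-G_t/G$ at the end of the spoke from line $i$.
The Hessian of $f_i$ has eigenvalue $0$ along $\nabla f_i$ and $-\kappa_i$ in the orthogonal direction.
We differentiate $2\rho=(f_0+f_1)\circ\gamma$ twice.
Since $\nabla f_0+\nabla f_1$ is orthogonal to the acceleration of $\gamma$, we get $2\rho''=-(\kappa_0+\kappa_1)\cos^2\beta$, that is,
\begin{align}\label{eq:beta}
2\beta'=-(\kappa_0+\kappa_1)\cos\beta.
\end{align}

\begin{claim}\label{claim:angle}
Wherever $\tau<\rho<R$, we have $|\beta|\leq b_R(\rho)$.
\end{claim}

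\begin{proof}[Proof of Claim~\ref{claim:angle}]
Let $\Phi=\cos\beta\,\sn(r_0-\rho)$. Then
$$\Phi'=-\rho'\,\sn(r_0-\rho)\,\big(\beta'+\ct(r_0-\rho)\cos\beta\big).$$
The last factor is nonnegative by~\eqref{eq:beta} and Lemma~\ref{lem:spokes}\ref{it:focal}.
Starting at the given point, move along $\gamma$ in the direction of increasing $\rho$ until $\beta=0$.
This happens before an end of $\gamma$ is reached, since $\rho=\tau$ at the ends.
During the motion $\Phi$ does not increase, and its final value is at least $\sn(r_0-R)$.
Hence $\Phi\geq\sn(r_0-R)$ at the given point.
\end{proof}

\begin{claim}\label{claim:area}
We have $\area\{f>\tau\}\geq2\int_\gamma\sn(\rho-\tau)\,(\cos\beta+\beta\sin\beta)\,d\ell$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:area}]
Let $\sigma_i(\ell)$ be the arclength coordinate of the foot of $\gamma(\ell)$ on line $i$.
Then $G(\sigma_i,\rho)\,|\sigma_i'|=\cos\beta$.
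For fixed $\ell$, the function $y_i(x)=G(\sigma_i,\rho-x)/G(\sigma_i,\rho)$ is positive on $[0,\rho]$ and satisfies
$$y_i''+k^2y_i\geq0,\qquad y_i(0)=1,\qquad y_i'(0)=\kappa_i.$$
Variation of constants gives $y_i(x)\geq\sn'x+\kappa_i\sn x$, because $\sn\geq0$ on $[0,\rho]$.

The spokes of the points of $\gamma$ are disjoint apart from their endpoints.
Write $W(x)=\int_0^x\sn t\,dt$.
By~\eqref{eq:beta}, the parts of these spokes above height $\tau$ cover an area of
$$\int_\gamma\cos\beta\int_0^{\rho-\tau}(y_0+y_1)\,dx\,d\ell\ \geq\ 2\int_\gamma\big(\sn(\rho-\tau)\cos\beta-\beta'\,W(\rho-\tau)\big)\,d\ell.$$
Now integrate the last term by parts.
The function $W(\rho-\tau)$ vanishes at both ends of $\gamma$, and its derivative is $\sn(\rho-\tau)\sin\beta$.
\end{proof}

The function $x+\cot x$ decreases on $(0,\pi/2]$.
At interior points of $\gamma$ with $\beta\neq0$, Claim~\ref{claim:angle} therefore gives
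$$\cos\beta+\beta\sin\beta=|\rho'|\,\big(|\beta|+\cot|\beta|\big)\geq|\rho'|\,\big(b_R(\rho)+\cot b_R(\rho)\big).$$
We insert this in Claim~\ref{claim:area}, discard the points where $\beta=0$, and change variables from $\ell$ to $\rho$.
Since $\rho$ takes each value in $(\tau,R)$ at least twice, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:strip}
Let $L$ and $L'$ have curvature at most $\Lambda$.
Let $u$ be a strip between them, of area $a<A_0$, which contains a point at distance $s>0$ from $L'$.
Then $s^3\leq(9/16+o(1))\,\Lambda a^2$ as $a\to0$, where the error term depends only on $a$, $k$, and $\Lambda$.
\end{lemma}

\begin{proof}
Take $0<\tau<\min(s/2,r_0)$ so small that $a+\tau<\pi\sn^2(r_0-\tau)$.
Choose $T$ such that $|du|<\tau/2$ wherever $|\operatorname{Re}z|\geq T$, and let $Q=[-T,T]\times[0,1]$.
Give $S$ the metric $g_h$ with $h(z)=\ee z$, where $\ee<\tau/2$ is so small that $\area Q\leq a+\tau$.
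By Lemma~\ref{lem:graph}, $S$ is a surface with $k_g\leq\Lambda$ on both lines.

The vertical segments with $|\operatorname{Re}z|\geq T$ have length less than $\tau$.
Hence $\{f\geq\tau\}\subset Q$, and a point of height $t\geq\tau$ has distance at least $t-\tau$ from $\partial Q$.
Lemma~\ref{lem:ball} and the choice of $\tau$ now give $R<r_0$.
Lemma~\ref{lem:descent}, with $I$ the line mapped to $L$, gives $R\geq s/2>\tau$.
So Lemma~\ref{lem:lens} applies, and $a+\tau\geq\Lens_\tau(R)$.
Let $\tau\to0$ along a sequence for which $R$ converges, say to $r$.
By Fatou's lemma,
$$a\geq\Lens_0(r)\qquad\text{and}\qquad s/2\leq r\leq r_0.$$

As $x+\cot x\geq\pi/2$ on $(0,\pi/2]$, we have $a\geq2\pi\int_0^r\sn t\,dt$, so $r\to0$ when $a\to0$.
For $r\to0$ we have, uniformly in $t\in[0,r)$,
$$\cos b_r(t)=\exp\Big(-\int_t^r\ct(r_0-x)\,dx\Big)=1-(\Lambda+o(1))(r-t).$$
It follows that
$$\Lens_0(r)=(4+o(1))\int_0^r\frac{t\,dt}{\sqrt{2\Lambda(r-t)}}=\Big(\frac43+o(1)\Big)\frac{(2r)^{3/2}}{\sqrt\Lambda}.$$
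Together with $s\leq2r$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Fix $\Lambda'>\Lambda$ with $\frac9{16}\Lambda'<(\frac9{16}+\eta)\Lambda$.
By Theorem~\ref{thm:known}\ref{it:strips} and Lemma~\ref{lem:strip}, there is $a_1>0$ with the following property.
If $L,L'\in\LL$ are transverse and have curvature at most $\Lambda'$, and if $d(L,L')<a<a_1$, then
$$\dist(x,L')^3\leq\Big(\frac9{16}+\eta\Big)\Lambda a^2\qquad\text{for all }x\in L.$$
Exchanging $L$ and $L'$ and letting $a\to d(L,L')$, we obtain the inequality for such pairs.
Any pair of curvature at most $\Lambda$ can be made transverse by a $C^\infty$-small Hamiltonian perturbation of $L'$.
This keeps the curvature below $\Lambda'$ and changes $d$ and $\delta_H$ arbitrarily little, so the inequality holds in general.

To see that it is sharp, let $M$ be the flat cylinder $(\RR/\mathbb Z)\times\RR$, and let $w=1/(2m)$ for a large integer $m$.
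Define $\varphi(x)=\Lambda x(w-x)/2$ on $[0,w]$, and extend it by $\varphi(x+w)=-\varphi(x)$.
This function is $C^1$, has mean zero, and satisfies $|\varphi''|\leq\Lambda$ almost everywhere.
Mollifying it preserves these properties and changes the quantities below arbitrarily little.
The graphs $L$ and $L'$ of $\varphi$ and $-\varphi$ are then exact Lagrangians of curvature at most $\Lambda$.
Their slopes are $O(w)$ and their largest vertical distance is $\Lambda w^2/4$, so
$$\delta_H(L,L')=(1+o(1))\Lambda w^2/4.$$
A primitive of $\pm2\varphi$, cut off far from the graphs, is a Hamiltonian taking $L$ to $L'$.
Therefore
$$d(L,L')\leq2\int_0^w\varphi(x)\,dx=\Lambda w^3/6.$$
Thus $d(L,L')\to0$ and $\delta_H(L,L')^3\geq(9/16-o(1))\,\Lambda\,d(L,L')^2$ as $m\to\infty$.
Taking products with the zero section in the cotangent bundle of a flat torus gives the same estimates in every dimension.
\end{proof}

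\section{Open problems}

Our arguments leave two natural questions unanswered.

\subsection{Can monotonicity be dropped?}
Theorem~\ref{thm:area} and Lemma~\ref{lem:strip} hold for all Lagrangians, and the class $\LL$ enters only through the existence of strips.
Theorem~\ref{thm:area}\ref{it:disk} excludes small holomorphic disks on $L$ and $L'$, but not on the intermediate Lagrangians of an isotopy between them, whose curvature may be large.
Does Theorem~\ref{thm:rate} hold for the Hofer distance on every Hamiltonian isotopy class?

\subsection{Is there a large symplectic ball?}
The disk that we find is intrinsic to a holomorphic curve, whereas the disk of Pestov and Ionin lies in the plane and avoids the given curve.
Suppose that $L\subset\CC^n$ has curvature at most $1$.
Is there a symplectically embedded ball, of a radius depending only on $n$, that meets $L$ exactly in its real part?

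\appendix

\section{Appendix}\label{sec:appendix}

We verify the facts about spokes, to make clear that only upper bounds on $K$ and $k_g$ are involved.
By completeness, every point has a spoke, and a bounded sequence of spokes has a subsequence converging to a spoke.
An initial part of a spoke is again a spoke.

\begin{proof}[Proof of Lemma~\ref{lem:spokes}]
\ref{it:cross}
Suppose that the spokes meet at $q$.
Both have length $f(q)$ up to $q$, and they arrive in different directions, since their feet differ.
If one of them continued past $q$, we could follow the other up to $q$ and then switch.
This would give a shortest path with a corner at an interior point of $\Sigma$, which is impossible.

\ref{it:focal}
As long as $G>0$, the function $\kappa=-G_t/G$ satisfies $\kappa_t=K+\kappa^2\leq k^2+\kappa^2$, and $\kappa(0)=k_g(z)\leq\Lambda$.
The function $\ct(r_0-t)$ solves $y'=k^2+y^2$ with $y(0)=\Lambda$, so $\kappa\leq\ct(r_0-t)$.
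Integrating, we get $G\geq\sn(r_0-t)/\sn r_0$.
Hence $G$ cannot vanish before time $r_0$, and the inverse function theorem applies to $\Psi$.

\ref{it:twin}
Let $c\leq R$ be the length of the longest spoke with foot $z$.
For large $j$, the point $\Psi(z,c+1/j)$ is defined, and it has a spoke with some foot $z_j$ and some length $t_j<c+1/j$.
By continuity of $f$ we have $t_j\to c$.
A subsequence of these spokes converges to a spoke of $\Psi(z,c)$, with foot $z'$.
If $z'=z$, then the distinct pairs $(z_j,t_j)$ and $(z,c+1/j)$ both tend to $(z,c)$ and have the same image under $\Psi$.
This contradicts~\ref{it:focal}, so $z'\neq z$.
\end{proof}

\end{document}
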